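# NON-ARCHIMEDEAN FLAG DOMAINS AND CONVEX FUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Introduction.**

Let $G$ be a simply connected, absolutely almost simple group over a non-archimedean local field $K$, with $G(K)$ non-compact, and let $\mathcal B$ be its affine building. Fix a complete extension $\mathbb K$ of the separable closure of $K$ with value group $\mathbb R$. Let $X\subset\mathbb P(V)$ be a projective homogeneous variety for $G$ over $\mathbb K$, of positive dimension, embedded by an ample line bundle $\mathcal L$. Write $Y^{ss}$ (resp. $Y^s$) for the set of points that are semistable (resp. stable) for every maximal $K$-split torus.

A point $z\in\mathcal B$ gives a lattice $V_z\subset V$, and so a reduction of $X$. Let $Y_z^{ss}$ be the set of points whose reduction is semistable for the tori of all apartments through $z$. Put $I(x):=\{z\in\mathcal B\mid x\in Y^{ss}_z\}$. Voskuil's main theorem ([V] 3.11, 3.14 and 3.15) says that $Y^{ss}=\bigcup_z Y_z^{ss}$, that $I$ is a $G(K)$-equivariant map from $Y^{ss}$ to the non-empty convex subsets of $\mathcal B$, and that $I(x)$ is bounded exactly for $x\in Y^s$. We give a short proof of this theorem in §2.

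The set $I(x)$ is the set of minima of the convex function $z\mapsto\log\|\tilde x\|_z$, where $\tilde x$ is a vector above $x$ and $\|\cdot\|_z$ is the norm with unit ball $V_z$. The point $x$ lies in $Y^{ss}$ when this function has a minimum on each apartment. So the whole problem is to pass from apartments to the building. Now a minimum on one apartment is a local minimum, hence a minimum, on every apartment that agrees with the first near that point. The apartments through the origin form a compact family, so finitely many points serve as minima for all of them. The best of these points is a minimum on $\mathcal B$. The same finite covering gives the boundedness of $I(x)$ for $x\in Y^s$.

Voskuil applies the map $I$ to compactify $Y^s$ by a formal scheme with one proper component for each vertex of $\mathcal B$ ([V] 5.23). We prove this as well. In §3 the spaces attached to a character $\chi$ are shown to be a special case of §2. In §4 the formal scheme is obtained from one graded ring for each simplex. This replaces the affinoid coverings of [PV] and the appeal to Lütkebohmert's properness theorem. No result of [V] or [PV] is assumed.

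The proof in [V] compares apartments through ratios of torus invariants. It quotes from [PV] 3.6 that the infimum of these ratios is attained, treats the case of a zero infimum separately, and proves boundedness by a limit argument and a lemma on parabolic subgroups. Shen and Zhao [SZ] complete the construction of [PV] and adapt it to Berkovich spaces. The shortest related argument that we know is due to Shram ([Sh] §1), who shows that for $x\in Y^{ss}$ a norm attains its infimum on $G(K)\tilde x$. He first gets a positive lower bound from the Cartan decomposition and an auxiliary continuous function. He then gets attainment by placing the orbit in a finite dimensional $K$-vector space. This minimises over one $G(K)$-orbit in $\mathcal B$, which need not meet $I(x)$. Proposition 2.4 below needs no invariants and no preliminary lower bound, and it treats all of $\mathcal B$ and the boundedness at once.

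Several ingredients are not ours. Detecting semistable reduction by minimal norms goes back to Kempf and Ness [KN] and to Burnol [Bu]. Convex functions on buildings are used for stability questions in [KLM] and [SW]; see also [GO]. The compactness of a point stabiliser, and the fact that only the germ of an apartment matters, both occur in [V] (3.15 and 3.4). Tensoring with a highest weight vector in §3 is the usual shifting trick of invariant theory. The plan of gluing over simplices is that of [PV] and [V], and the rings in §4 are in the spirit of Mumford's construction [Mu].

## §1. Buildings, lattices and semistability

**1.1.** This section fixes the setting and lists the standard facts that we use. A *point* of $X$ may take values in any complete extension of $\mathbb K$, and analytic spaces are taken in the sense of [Be]. We write $\mathbb K^\circ$ for the valuation ring and $\overline{\mathbb K}$ for the residue field. The base of the logarithm is chosen such that $-\log|\cdot|$ is the additive valuation. Simplices are closed.

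**1.2. The building.** Let $S$ be a maximal $K$-split torus, with character group $\mathcal X(S)$ and apartment $A=\mathcal X_*(S)\otimes\mathbb R$. The group $S(\mathbb K)$ acts transitively on $A$ by translations, with $\langle\beta,s\cdot0\rangle=\log|\beta(s)|$. The following facts are in [BrT], [T] §§2–3 and [BoT] §4. The third is not needed before §3.

a) $\mathcal B$ is a simplicial complex with a $G(K)$-invariant metric, in which the apartments $gA$, $g\in G(K)$, are convex Euclidean subspaces. Any two simplices lie in a common apartment. A bounded set meets only finitely many simplices.

b) The pointwise stabiliser in $G(K)$ of a non-empty bounded set is compact and open. If $P_0$ is the stabiliser of $0\in A$, then $\mathcal B=\bigcup_{g\in P_0}gA$.

c) Let $Q$ be a parabolic $K$-subgroup. The maximal $K$-split tori in $Q$, called *$Q$-tori*, are conjugate under $Q(K)$. Every simplex lies in the apartment of a $Q$-torus. Any two parabolic $K$-subgroups contain a common maximal $K$-split torus.

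**1.3. Lattices and norms.** We recall the lattices that enter the definition of $I$. There is a split semisimple model $\mathcal G$ of $G\otimes\mathbb K$ over $\mathbb K^\circ$, in which $S$ extends to a subtorus of a split maximal torus, such that
$$g(s\cdot 0)\longmapsto gs\,\mathcal G(\mathbb K^\circ)\qquad(g\in G(K),\ s\in S(\mathbb K))$$
is a well-defined map $\mathcal B\to G(\mathbb K)/\mathcal G(\mathbb K^\circ)$. This is the embedding of $\mathcal B$ in the building of $G$ over $\mathbb K$ (see [RTW] §1.3). In the setting of [V] one has $\mathcal G=G\otimes_{K^\circ}\mathbb K^\circ$.

Let $X_0$ be the flag scheme of $\mathcal G$ with generic fibre $X$, and let $V_0\subset V$ be the dual of $\Gamma(X_0,\mathcal L)$. For $z=g(s\cdot0)$ put $V_z:=gsV_0$ and $X_z:=gsX_0\subset\mathbb P(V_z)$. Let $\psi_z$ be the reduction map of $X_z$, and let $\|\cdot\|_z$ be the norm with unit ball $V_z$. The lattice $V_0$ is the direct sum of its $S$-weight spaces. So for a vector $y$ with weight components $y_\beta$ we have
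$$\|gy\|_{gz}=\|y\|_z\quad(g\in G(K)),\qquad \log\|y\|_z=\max_\beta\big(\log\|y_\beta\|_0-\langle\beta,z\rangle\big)\quad(z\in A).\tag{1}$$

**1.4. Semistable points.** For $x\in X$ choose a non-zero vector $\tilde x$ above $x$. The sets of weights of $x$ and of $\psi_z(x)$, for $z\in A$, are
$$J(x):=\{\beta\mid\tilde x_\beta\ne0\},\qquad J_z(x):=\{\beta\mid\|\tilde x_\beta\|_z=\|\tilde x\|_z\}.$$
A point is semistable (resp. stable) for $S$ if and only if $0$ lies in the convex hull of its weights (resp. in the interior of this hull); see [MFK] Ch. 2. Let $Y_A^{ss}$ and $Y_A^s$ be the subsets of $X$ defined by these conditions on $J(x)$. Let $Y^{ss}_{z,A}$ and $Y^s_{z,A}$ be those defined by the conditions on $J_z(x)$. Translation by $G(K)$ gives the corresponding sets for every apartment $A'$. Then
$$Y^{ss}=\bigcap_{A'}Y^{ss}_{A'},\qquad Y_z^{ss}=\bigcap_{A'\ni z}Y^{ss}_{z,A'},$$
and $Y^s$, $Y^s_z$ are formed in the same way. For every $x\in X$ we put
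$$I_{A'}(x):=\{z\in A'\mid x\in Y^{ss}_{z,A'}\},\qquad I(x):=\{z\in\mathcal B\mid x\in Y_z^{ss}\}.$$

## §2. Convex functions on the building

**2.1.** In this section we prove the main theorem. Homogeneity of $X$ plays no role. Everything holds for $X=\mathbb P(V)$, where $V_0$ is any $\mathcal G$-module that is free of finite rank.

**2.2. Definition.** Put $f_x(z):=\log\|\tilde x\|_z$. By (1), on each apartment $f_x$ is a maximum of finitely many affine functions, whose slopes are bounded independently of $x$ and of the apartment. By 1.2(a), $f_x$ is therefore convex on $\mathcal B$, and Lipschitz uniformly in $x$.

For $C\subseteq\mathcal B$, let $\operatorname{Min}(f,C)$ be the possibly empty set where $f|_C$ attains its infimum. We use throughout that a local minimum of a convex function is a global one.

**2.3. Lemma.** *Let $A'$ be an apartment and let $z\in A'$.*

i) *$x\in Y^{ss}_{A'}$ $\iff$ $f_x$ is bounded below on $A'$ $\iff$ $\operatorname{Min}(f_x,A')\neq\emptyset$.*

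ii) *$x\in Y^s_{A'}$ $\iff$ $f_x$ tends to $+\infty$ at infinity in $A'$.*

iii) *$I_{A'}(x)=\operatorname{Min}(f_x,A')$. This set equals $\{z\}$ if and only if $x\in Y^s_{z,A'}$.*

*Proof.* We may take $A'=A$. For a finite set $J$ of characters put $h_J(u):=\max_{\beta\in J}\langle-\beta,u\rangle$. By separation of convex sets, $0$ lies in the hull of $J$ if and only if $h_J\ge0$. It lies in the interior if and only if $h_J(u)>0$ for all $u\neq0$.

By (1), $f_x-h_{J(x)}$ is bounded on $A$. This gives (i) and (ii), because a maximum of finitely many affine functions attains its infimum when it is bounded below. Again by (1), $f_x(z+u)=f_x(z)+h_{J_z(x)}(u)$ for small $u$. This gives (iii). ∎

**2.4. Proposition.** *Let $f:\mathcal B\to\mathbb R$ be convex. If $\operatorname{Min}(f,A')$ is non-empty for every apartment $A'$, then $\operatorname{Min}(f,\mathcal B)$ is non-empty. If moreover every $\operatorname{Min}(f,A')$ is bounded, then so is $\operatorname{Min}(f,\mathcal B)$.*

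*Proof.* For $g\in P_0$ choose a point $z_g\in\operatorname{Min}(f,gA)$ and an open ball $D_g\subset\mathcal B$ around it. Let $H_g\subset G(K)$ be the open subgroup that fixes $D_g$ pointwise. For $h\in H_g$ we have $hgA\cap D_g=gA\cap D_g$. So $z_g$ is a local minimum of $f$ on $hgA$, and therefore $z_g\in\operatorname{Min}(f,hgA)$.

Finitely many of the open sets $H_gg$ cover the compact group $P_0$. By 1.2(b), every $z\in\mathcal B$ lies in an apartment $hgA$ with $g$ in this finite list and $h\in H_g$. Then $f(z)\ge f(z_g)$. Hence one of these finitely many $z_g$ minimises $f$ on $\mathcal B$.

In the bounded case, choose $D_g$ so that it contains the compact set $\operatorname{Min}(f,gA)$. The connected set $\operatorname{Min}(f,hgA)$ meets the open ball $D_g$ in exactly this compact set, so it is contained in $D_g$. Hence finitely many balls $D_g$ cover $\operatorname{Min}(f,\mathcal B)$. ∎

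**2.5. Theorem.** *Let $x\in X$. Then $I(x)=\operatorname{Min}(f_x,\mathcal B)$, and the following statements hold.*

i) *$I(x)$ is convex, and $I(gx)=gI(x)$ for $g\in G(K)$.*

ii) *$I(x)\ne\emptyset$ if and only if $x\in Y^{ss}$. In other words, $Y^{ss}=\bigcup_{z\in\mathcal B}Y_z^{ss}$.*

iii) *$I(x)$ is non-empty and bounded if and only if $x\in Y^s$.*

iv) *$I(x)=\{z\}$ if and only if $x\in Y_z^s$.*

v) *If an apartment $A'$ meets $I(x)$, then $I_{A'}(x)=A'\cap I(x)$. For $x\in Y^{ss}$, the set $I(x)$ is the union of those $I_{A'}(x)$ for which $\min_{A'}f_x$ is smallest.*

*Proof.* The apartments through a point $z$ cover $\mathcal B$. So $z$ is a minimum (resp. the only minimum) of $f_x$ on $\mathcal B$ if and only if it is so on each of them. By 2.3(iii) this gives $I(x)=\operatorname{Min}(f_x,\mathcal B)$ and (iv). Statements (i) and (v) follow at once.

If $x\in Y^{ss}$, then $I(x)\neq\emptyset$ by 2.3(i) and 2.4. If $I(x)\ne\emptyset$, then $f_x$ is bounded below, so $x\in Y^{ss}$ by 2.3(i). This is (ii).

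If $x\in Y^s$, then $I(x)$ is non-empty and bounded by 2.3(ii) and 2.4. Conversely, let $z\in I(x)$ and suppose that the sphere of radius $\rho>0$ around $z$ misses $I(x)$. The sphere is compact, so $f_x\ge f_x(z)+c$ on it for some $c>0$. By convexity $f_x(z')\ge f_x(z)+c\operatorname{dist}(z,z')/\rho$ beyond the sphere. Hence $x\in Y^s$ by 2.3(ii). ∎

**2.6. Remark.** In [V] 3.14(i), statement (v) is expressed by means of integral $S$-invariants $F_1,\dots,F_m$ of degree $d$ that generate all invariants of degree divisible by $d$. The two versions agree. Indeed, for $z\in I_A(x)$ the $F_i$ are integral on $X_z$ and do not all vanish at $\psi_z(x)$. Hence $\log\max_i|F_i(\tilde x)|=d\min_Af_x$. So for $x\in Y^{ss}$ the ratio $r_{A',A}(x)$ of [V] has logarithm $d(\min_{A'}f_x-\min_Af_x)$.

## §3. Translation by a character

**3.1.** We now translate the linearization by a small multiple of a character. The resulting spaces are governed by theorem 2.5 for another representation.

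**3.2. Definition.** Let $\chi\in\mathcal X(S)$. Let $P^\chi\supseteq S$ be the parabolic $K$-subgroup whose roots are the $\alpha$ with $(\alpha,\chi)\ge0$, for a Weyl invariant inner product. Let $Y^{ss}_{A,\chi}$ (resp. $Y^s_{A,\chi}$) be the set of $x\in X$ such that $-\chi/n$ lies in the hull of $J(x)$ (resp. in its interior). Here $n$ is so large that, for each set of weights of $V$, these two conditions no longer change when $n$ increases. Put
$$Y_\chi^{ss}:=\bigcap_{g\in P^\chi(K)}gY^{ss}_{A,\chi},\qquad Y_\chi^{s}:=\bigcap_{g\in P^\chi(K)}gY^{s}_{A,\chi}.$$

After multiplying $\chi$ and $n$ by the same positive integer, there are a $\mathcal G$-module $W_0$ and a non-zero vector $w\in W:=W_0\otimes\mathbb K$ on which $P^\chi$ acts by a character extending $\chi$. Indeed, for each maximal parabolic $K$-subgroup $Q\supseteq P^\chi$, the line $\det\operatorname{Lie}(R_uQ)\subset\bigwedge\operatorname{Lie}(G)$ is $Q$-stable. Its weight is a positive multiple of the corresponding relative fundamental weight. So a tensor product of powers of these lines will do. We put
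$$\hat x:=\tilde x^{\otimes n}\otimes w,\qquad\phi_x(z):=\log\|\hat x\|_z,\qquad I(x,\chi):=\operatorname{Min}(\phi_x,\mathcal B).$$
By 1.2(c), the apartments of $P^\chi$-tori through $z$ cover a neighbourhood of $z$. So they suffice to test whether $z\in I(x,\chi)$, and $I(x,\chi)$ is the interval of [V] 5.18.

The next lemma is Mumford's argument ([MFK] proposition 2.7; compare [V] 5.2).

**3.3. Lemma.** *Let $Q$ be a parabolic $K$-subgroup. A vector $y\ne0$ in a representation of $G$ that is semistable (resp. stable) for all $Q$-tori is so for all maximal $K$-split tori.*

*Proof.* Suppose that the condition fails for a torus $S'$. Then $y$ lies in the sum of the positive (resp. non-negative) weight spaces of a non-trivial one-parameter subgroup $\delta$ of $S'$. This sum is preserved by the parabolic subgroup $P(\delta)$ attached to $\delta$. So the condition fails for all conjugates of $S'$ under $P(\delta)(K)$. By 1.2(c), one of these is a $Q$-torus. ∎

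**3.4. Proposition.**

i) *$I(x,\chi)$ is convex. It is non-empty if and only if $x\in Y_\chi^{ss}$. It is non-empty and bounded if and only if $x\in Y^s_\chi$.*

ii) *$Y^s\subseteq Y^s_\chi\subseteq Y^{ss}_\chi\subseteq Y^{ss}$.*

iii) *If $\chi\neq0$ lies in no proper linear subspace spanned by weights of $V$, then $Y^s_\chi=Y^{ss}_\chi$.*

*Proof.* The hull of the $S$-weights of $\hat x$ is $n\operatorname{conv}J(x)+\chi$, and the map $x\mapsto[\hat x]$ commutes with $P^\chi$. So $x$ lies in $Y_\chi^{ss}$ (resp. $Y^s_\chi$) if and only if $\hat x$ is semistable (resp. stable) for all $P^\chi$-tori. By 3.3, statement (i) is theorem 2.5 for $V^{\otimes n}\otimes W$.

Letting $n$ grow shows that $Y^s_A\subseteq Y^s_{A,\chi}$ and $Y^{ss}_{A,\chi}\subseteq Y_A^{ss}$. Together with 3.3 this gives (ii).

Suppose that $-\chi/n$ is on the boundary of $\operatorname{conv}J(x)$ for all large $n$. Then a proper affine subspace spanned by weights contains two of these points, and hence contains $0$ and $\chi$. This proves (iii). ∎

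**3.5. Proposition.** *If $Y^s_\chi=Y_\chi^{ss}$, then $I(x,\chi)$ is a single point for every $x\in Y^{ss}_\chi$. In particular, if $Y^s=Y^{ss}$, then $I(x)$ is a single point for every $x\in Y^{ss}$.*

*Proof.* Otherwise $I(x,\chi)$ contains a segment inside a simplex. After a translation by $P^\chi(K)$ the segment lies in $A$. Let $z$ be its midpoint. Since $\phi_x$ is constant on the segment, all $n\beta+\chi$ with $\beta\in J_z(x)$ vanish on its direction. Being integral, they also vanish on a non-trivial one-parameter subgroup $\delta$ of $S$. So $\delta$ fixes $\psi_z(x)$.

The point $\psi_z(x)$ lies in a Weyl translate of the big cell of $X_z$. This is an affine space over $\mathbb K^\circ$ whose coordinates are eigenfunctions for $S$. The coordinates of $x$ of non-zero $\delta$-weight reduce to zero. Replacing them by $0$ gives a point $x'$ that is fixed by $\delta$ and has the same reduction as $x$. By 2.5 the condition $z\in I(x,\chi)$ depends only on this reduction. Hence $z\in I(x',\chi)$ and $x'\in Y_\chi^{ss}$. But the weights of $x'$ lie in an affine hyperplane, so $x'\notin Y^s_\chi$. This is a contradiction. The last statement is the case $\chi=0$. ∎

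It is enough to assume the equality $Y^s_\chi=Y^{ss}_\chi$ for $\mathbb K$-points. There are only finitely many germs of apartments at $z$, so the condition $z\in I(x',\chi)$ is Zariski open in $\psi_z(x')$. As $\overline{\mathbb K}$ is infinite, the remaining coordinates of $x'$ can be taken in $\mathbb K^\circ$.

## §4. Compactification

**4.1.** In this section $Y^s_\chi=Y_\chi^{ss}$, and we regard $I(x,\chi)$ as a point of $\mathcal B$. For a simplex $\sigma$ put
$$Y_\sigma:=\{x\in Y^s_\chi\mid I(x,\chi)\in\sigma\}.$$
We construct a projective model of $X$ in which $Y_\sigma$ is a formal open subset, and then we glue these subsets.

**4.2. Definition.** Let $R:=\bigoplus_{d\ge0}\Gamma(X,\mathcal L^{\otimes nd})$. Below, $F$ always denotes a homogeneous element of $R$, and $d$ denotes its degree. Put
$$\|F\|_z:=\sup_{x\in X}\,|F(\tilde x)|\big/\|\hat x\|_z^d .$$
For $C\subseteq\mathcal B$, let $\Lambda_C\subset R$ be the graded $\mathbb K^\circ$-algebra spanned by the $F$ with $\|F\|_z\le1$ for all $z\in C$.

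The closed fibre of $X_z$ is integral. So, up to the factor $\|w\|_z^{-d}$, the norm $\|\cdot\|_z$ is the one with unit ball $\Gamma(X_z,\mathcal L^{\otimes nd})$, and it is multiplicative. In particular, $\Lambda_{\{z\}}$ is finitely generated and its Proj is $X_z$. If $g\in P^\chi(K)$ and $gw=c_gw$, then
$$\|gF\|_{gz}=|c_g|^d\,\|F\|_z.\tag{2}$$

**4.3. Lemma.** *Let $\sigma$ be a simplex. Then $z\mapsto\log\|F\|_z$ is convex on $\sigma$ for $F\ne0$, and $\Lambda_\sigma$ is finitely generated.*

*Proof.* By (2) and 1.2(c) we may assume that $\sigma\subset A$. For $z\in A$, the norm $\|F\|_z$ is the maximum of the norms of the $S$-weight components of $F$. If $F(s\tilde x)=\gamma(s)F(\tilde x)$, then
$$\log\|F\|_z=\log\|F\|_0+\langle\gamma+d\chi,z\rangle.$$
This gives the convexity. It also shows that, in each degree and weight, $\Lambda_\sigma$ is a scalar multiple of $\Lambda_{\{0\}}$.

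Choose homogeneous eigenvectors $F_1,\dots,F_k$ that generate $\Lambda_{\{0\}}$. Then $\Lambda_\sigma$ is spanned by the monomials $c_aF_1^{a_1}\cdots F_k^{a_k}$, scaled so that the maximum of their norm on $\sigma$ is $1$. For each vertex $z$ of $\sigma$, the exponents $a$ for which this maximum is attained at $z$ are the lattice points of a rational polyhedral cone. By Gordan's lemma they form a finitely generated monoid, and $|c_a|$ is multiplicative on it. The generators of these finitely many monoids give generators of $\Lambda_\sigma$. ∎

**4.4. Lemma.** *Let $C$ be an apartment $A'$ or a simplex of $A'$. Let $t$ be an affine function on $A'$ with rational slope such that $\phi_x\ge t$ on $C$. Then there is an $F$ of degree $d>0$ with $|F(\tilde x)|=1$ and $\log\|F\|_z\le-d\,t(z)$ for all $z\in C$.*

*Proof.* Take coordinates on $V^{\otimes n}\otimes W$ adapted to $A'$. By (1) they give elements $y_i\in R$ of degree one, and affine functions $\ell_i$ on $A'$ with integral slopes, such that
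$$\phi_{x'}=\max_i\big(\log|y_i(\tilde x')|+\ell_i\big)\quad\text{on }A',\text{ for all }x'\in X.$$
Thus $\log\|y_i\|_z\le-\ell_i(z)$.

Let $z_0$ minimise $\phi_x-t$ on $C$. Keep only the indices $i$ that attain the maximum for $x$ at $z_0$. Let $N$ be the cone of directions pointing from $z_0$ into $C$. In no direction of $N$ do all the $\ell_i-t$ decrease. By separation, some convex combination of their slopes is therefore non-negative on $N$. The slopes and $N$ are rational, so we may take rational coefficients $d_i/d$.

The affine function $\sum d_i(\log|y_i(\tilde x)|+\ell_i)-d\,t$ is non-negative at $z_0$, and hence on $C$. So $M:=\prod y_i^{d_i}$ satisfies
$$\log\|M\|_z\le-\sum d_i\ell_i(z)\le\log|M(\tilde x)|-d\,t(z)\qquad(z\in C).$$
Divide $M$ by a scalar of absolute value $|M(\tilde x)|$. ∎

**4.5. The models.** By 4.3, $X_\sigma:=\operatorname{Proj}\Lambda_\sigma$ is a flat projective model of $X$. Let $\overline X_\sigma$ be its closed fibre and $\psi_\sigma:X\to\overline X_\sigma$ its reduction map. The reduction map of any flat projective model is surjective, as follows from [Be] 2.4.4.

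Put $m_C(x):=\inf_C\phi_x$. Every $F\in\Lambda_C$ of degree $d>0$ satisfies $\log|F(\tilde x)|\le d\,m_C(x)$. If $C$ is a simplex or an apartment and $m_C(x)$ is finite, then some such $F$ gives equality. To see this, apply 4.4 to the constant $t=m_C(x)$ and rescale. An element of $\Lambda_\sigma$ of positive degree is non-zero at $\psi_\sigma(x)$ exactly when it maximises $|F(\tilde x)|^{1/d}$. So for $F\in\Lambda_\sigma$ with $d>0$,
$$F\text{ is non-zero at }\psi_\sigma(x)\iff\log|F(\tilde x)|=d\,m_\sigma(x).\tag{3}$$

For a vertex $z$ of $\sigma$, the $F\in\Lambda_\sigma$ with $\|F\|_z<1$ span a homogeneous prime ideal $\mathfrak p_z$. Let $E_{\sigma,z}\subseteq\overline X_\sigma$ be its zero set. We write $\operatorname{st}(z)$ for the open star of $z$ in $\mathcal B$. It meets $\sigma$ in the complement of the face opposite to $z$.

**4.6. Proposition.** *Let $\sigma$ be a simplex.*

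i) *For a vertex $z$ of $\sigma$, one has $\psi_\sigma(x)\in E_{\sigma,z}$ if and only if $\operatorname{Min}(\phi_x,\sigma)$ meets $\operatorname{st}(z)$.*

ii) *$Y_\sigma=\psi_\sigma^{-1}(U_\sigma)$ for a Zariski open subset $U_\sigma\subseteq\overline X_\sigma$.*

iii) *Let $\mathcal Y_\sigma$ be the open part of the formal completion of $X_\sigma$ with support $U_\sigma$. For a face $\tau$ of $\sigma$, the inclusion $Y_\tau\subseteq Y_\sigma$ extends to an open immersion $\mathcal Y_\tau\to\mathcal Y_\sigma$.*

*Proof.* (i) Let $z'\in\operatorname{st}(z)$ minimise $\phi_x$ on $\sigma$, and let $F\in\mathfrak p_z$. The convexity in 4.3 gives $\|F\|_{z'}<1$. So $F$ vanishes at $\psi_\sigma(x)$ by (3).

Now suppose that all minima lie on the face opposite to $z$. Take an affine root $\alpha$ that vanishes on this face and is positive at $z$. Since $\phi_x$ is piecewise affine, $\phi_x\ge m_\sigma(x)+\varepsilon\alpha$ on $\sigma$ for a small rational $\varepsilon>0$. After rescaling, 4.4 gives an $F\in\mathfrak p_z$ that is non-zero at $\psi_\sigma(x)$ by (3).

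(ii) The apartments $A'\supset\sigma$ cover $\mathcal B$. So $x\in Y_\sigma$ if and only if $m_\sigma(x)=m_{A'}(x)$ for all of them. By convexity this equality depends only on a neighbourhood of $\sigma$ in $A'$. Hence finitely many $A'$ suffice. By 4.5, the equality for $A'$ says that some $F\in\Lambda_{A'}\subseteq\Lambda_\sigma$ of positive degree is non-zero at $\psi_\sigma(x)$. This is an open condition.

(iii) Let $F\in\Lambda_\sigma$, of positive degree, lie in $\mathfrak p_z$ for all vertices $z$ of $\sigma$ outside $\tau$. If $H\in\Lambda_\tau$ is homogeneous, then for large $k$ the element $F^kH$ has norm at most $1$ at all vertices of $\sigma$. So $F^kH\in\Lambda_\sigma$ by 4.3, and therefore
$$\Lambda_\sigma[1/F]=\Lambda_\tau[1/F].$$
Thus the union of the sets $\{F\neq0\}$ is an open subscheme of both $X_\sigma$ and $X_\tau$. In $\overline X_\sigma$ it is the complement of the $E_{\sigma,z}$ with $z\notin\tau$. By (i), all points of $Y_\tau$ reduce into it. So it contains $U_\tau=\psi_\tau(Y_\tau)$, and it identifies $U_\tau$ with $\psi_\sigma(Y_\tau)\subseteq U_\sigma$. ∎

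**4.7. Theorem.** *Suppose that $Y^s_\chi=Y_\chi^{ss}$. Then $Y^s_\chi$ is the generic fibre of a formal scheme $\mathcal Y_\chi$ over $\mathbb K^\circ$ on which $P^\chi(K)$ acts. The irreducible components of the closed fibre are proper, and they correspond bijectively to the vertices of $\mathcal B$.*

*Proof. Gluing.* By 3.5 we have $Y_\sigma\cap Y_{\sigma'}=Y_{\sigma\cap\sigma'}$. Glue $\mathcal Y_\sigma$ and $\mathcal Y_{\sigma'}$ along $\mathcal Y_{\sigma\cap\sigma'}$, using 4.6(iii). The cocycle conditions hold on the generic fibres, and hence they hold by flatness. This defines $\mathcal Y_\chi$. By (2), an element $g\in P^\chi(K)$ gives isomorphisms $X_\sigma\to X_{g\sigma}$ that carry $Y_\sigma$ to $Y_{g\sigma}$. So $P^\chi(K)$ acts on $\mathcal Y_\chi$.

*The generic fibre.* Let $x\in Y^s_\chi$ and $z=I(x,\chi)$. The difference $\phi_{x'}(z')-\phi_{x'}(z)$ is continuous in $x'$ and uniformly Lipschitz in $z'$. For $x'=x$ it is positive on the compact unit sphere around $z$, so the same holds for $x'$ near $x$. For such $x'$ the function $\phi_{x'}$ has a minimum inside the unit ball. Thus finitely many $Y_\sigma$ cover a neighbourhood of $x$ in $X$. So $Y^s_\chi$ is open, the $Y_\sigma$ cover it admissibly, and it is the generic fibre of $\mathcal Y_\chi$.

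*The components.* Let $z$ be a vertex. We first show that $U_z\neq\emptyset$. If $\psi_z(x)$ is the generic point of $\overline X_z$, then for every apartment through $z$ it has all the weights of $V$. The torus acts on $V$ with finite kernel and determinant one. So $0$ is interior to the hull of these weights, and hence so is $-\chi/n$. It follows that $I(x,\chi)=z$.

Let $E_z$ be the set of reductions in $\mathcal Y_\chi$ of the points $x$ with $I(x,\chi)\in\operatorname{st}(z)$. By 4.6(i), $E_z\cap U_\sigma$ equals $E_{\sigma,z}\cap U_\sigma$ if $z\in\sigma$, and it is empty otherwise. So $E_z$ is closed. It is a finite union of irreducible open subsets that all contain $U_z$, so it is irreducible. The $E_z$ form a locally finite covering of the closed fibre, and $U_z$ meets no other $E_{z'}$. Hence the $E_z$ are distinct and are the irreducible components.

*Properness.* An integral scheme of finite type over a field is proper if every valuation of its function field, trivial on the ground field, has exactly one centre on it ([H] exercise II.4.5, [St] tag 0894). Take such a valuation for $E_z$. For $\sigma\ni z$, the projective variety $E_{\sigma,z}$ contains $U_z$ as a dense open subset. So the valuation has a unique centre $e_\sigma$ on $E_{\sigma,z}$. Its centres on $E_z$ are those $e_\sigma$ that lie in $U_\sigma$.

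The closure of the diagonal $X$ in $\prod_{\sigma\ni z}X_\sigma$ is a flat projective model of $X$. It contains the diagonal $U_z$, and therefore the centre of the valuation on the product. By surjectivity of reduction, there is one point $x\in X$ with $\psi_\sigma(x)=e_\sigma$ for all $\sigma\ni z$.

By 4.6(i), the minimum of $\phi_x$ on $\bigcup_{\sigma\ni z}\sigma$ is attained in the open set $\operatorname{st}(z)$. It is thus a minimum on $\mathcal B$. So $x\in Y_\sigma$ for some $\sigma\ni z$, and then $e_\sigma\in U_\sigma$. Moreover, any $e_\sigma$ that lies in $U_\sigma$ is the reduction of $x$ in $\mathcal Y_\chi$. The valuation therefore has exactly one centre on $E_z$. ∎

**4.8. Example.** Take $G=SL_2$, $X=\mathbb P^1$, $\mathcal L=\mathcal O(1)$, $\chi=0$ and $n=1$, and let $\pi$ be a uniformiser of $K$. For the standard edge $\sigma$, the ring $\Lambda_\sigma$ is generated by $\pi^{1/2}x_0$, $x_1$ and $x_0x_1$. The chart $x_0x_1\neq0$ of $X_\sigma$ is the curve $uu'=\pi$, with $u=x_1/x_0$ and $u'=\pi x_0/x_1$. One recovers the usual formal model of Drinfeld's upper half plane.
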